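\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sK}{\mathsf K}
\newcommand{\dd}{\mathsf d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Gi}{\Gamma_{\rm inj}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Homogenization of immiscible compressible two-phase flow\\ in porous media with random rock types}
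\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We homogenize the degenerate system of immiscible compressible two-phase flow in a stationary ergodic medium in which all rock properties are random, including the capillary pressure curves, the entry pressures and the relative permeabilities. We construct weak solutions and show that the capillary equilibrium model is the correct limit under a connectivity condition on the medium. For monotone mobilities that are bounded below at one capillary pressure, and for all periodic media, this condition is also necessary.

For the water--gas model we prove an energy identity for weak solutions. It yields strong convergence of the pressures and a corrector result, which are new already for a single rock type.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 35B27; 35K65; 35R60; 76M50; 76S05.

\noindent{\bf Keywords:} stochastic homogenization; two-phase flow; entry pressure; capillary equilibrium; correctors.

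\section{Introduction}

Hydrogen migration around a repository of radioactive waste, the storage of carbon dioxide and oil recovery all lead to two-phase flow in rocks whose properties vary on scales far below that of a computational grid. Each rock type has its own porosity and permeability, but also its own relative permeabilities and capillary pressure curve. In particular, gas enters a given rock only above an entry pressure. The usual upscaling recipe assumes that the capillary pressure is constant on the small scale, and solves one cell problem for each phase and each value of this pressure. The purpose of this paper is to find out when the recipe is correct.

For incompressible fluids, Bourgeat, Kozlov and Mikeli\'c \cite{BKM} treated random media, and Bourgeat and Hidani \cite{BH} periodic media with several rock types. Henning, Ohlberger and Schweizer \cite{HOS} derived a two-scale system, written in weighted pressures, for degenerate problems with internal interfaces. Trapping caused by different entry pressures was homogenized in one dimension in \cite{DMP,Sch}. Compressible flow in periodic media was studied in \cite{AAPP} for one rock type, in \cite{APP14} for two rock types whose capillary curves have the same end values, in \cite{APP17} for an ideal gas, and in \cite{AAMP} for double porosity media.

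The closest work is that of Amaziane, Pankratov and Piatnitski \cite{APP}. They consider incompressible water and a compressible gas in a stationary ergodic medium of a single rock type: only the porosity and the uniformly elliptic permeability are random. They prove that, along a subsequence, the saturation converges strongly and the pressures converge weakly to a solution of the effective problem. We improve this theorem in three ways.

\begin{enumerate}
\item All rock properties may be random, with a continuum of rock types and entry pressures. Both phases may be compressible, the capillary pressure may be unbounded, and the constitutive curves need only be continuous. First moment bounds replace uniform ellipticity. Homogenization holds under a condition {\bf(C)}: at each capillary pressure, the set where both phases are mobile is connected and has a nondegenerate effective conductivity (Theorem \ref{t:hom}).
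\item If one of these sets is disconnected, capillary equilibrium fails. For monotone mobilities that are bounded below at one capillary pressure, the whole of {\bf(C)} is necessary (Theorem \ref{t:nec}).
\item For incompressible water, and under a mild regularity condition, the pressure converges strongly and the dissipation converges (Theorem \ref{t:strong}). Under the hypotheses of \cite{APP} this holds for all weak solutions, together with a corrector result (Corollary \ref{c:app}).
\end{enumerate}

With random curves there is no global pressure, and the saturation is not compact. We work instead with the larger of the two phase pressures, suitably shifted, and with truncations of the capillary pressure. Each truncation is controlled only on a random set, for which no extension operator is assumed. Such sets go back to Zhikov \cite{Zh}; see \cite{HJV} for the difficulties they cause in nonlinear problems. The energy identity rests on a partial Legendre transform, in which only the nondegenerate pressure is frozen in time.

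As in \cite{APP}, the densities lie between two positive constants, and convergence holds along subsequences, since we do not prove uniqueness for the limit problem. We assume that there is one capillary pressure at which both phases are mobile in all rocks. We do not describe the limit when {\bf(C)} fails.

Section \ref{s:setup} contains the model and the assumptions. Existence and the energy identity are proved in Section \ref{s:exist}. The homogenization theorems are stated and proved in Section \ref{s:hom}.

\section{Problem setup}\label{s:setup}

Let $Q\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain and $Q_T=Q\times(0,T)$. Let $\Gi\subset\partial Q$ be nonempty and relatively open, with Lipschitz boundary, and let $\Gamma_{\rm imp}=\partial Q\setminus\Gi$. We write $H^1_{\rm inj}$ for the functions in $H^1(Q)$ that vanish on $\Gi$. We put $\widetilde Q=B\setminus\Gamma_{\rm imp}$, where $B$ is an open ball containing $\overline Q$.

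Let $(\Omega,\mathcal F,\mathbf P)$ be a standard probability space with a jointly measurable, measure preserving, ergodic group $\cT_y$, $y\in\R^d$. The expectation is denoted by $\E$. For a function $f$ on $\Omega$, possibly depending on further variables, $y\mapsto f(\cT_y\omega)$ is its realization and $f^\ve(x)=f(\cT_{x/\ve}\omega)$.

The medium is described by the porosity $\Phi(\omega)$, the permeability $K(\omega)$, and the saturations $s_\alpha(\omega,c)$ and mobilities $\lambda_\alpha(\omega,c)$ of the phases $\alpha=w,g$ at capillary pressure $c$. The phase pressures satisfy
\begin{equation}\label{sys}
\begin{gathered}
\partial_t m_\alpha+\dv J_\alpha=0\quad\hbox{in }Q_T,\qquad \pi=p_g-p_w,\\
m_\alpha=\Phi^\ve\varrho_\alpha(p_\alpha)s^\ve_\alpha(\pi),\qquad
J_\alpha=-\varrho_\alpha(p_\alpha)\lambda^\ve_\alpha(\pi)K^\ve\big(\nabla p_\alpha-\varrho_\alpha(p_\alpha)\vec g\,\big),
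\end{gathered}
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{bc}
p_\alpha=p^D_\alpha\ \hbox{ on }\Gi,\qquad J_\alpha\cdot\nu=0\ \hbox{ on }\Gamma_{\rm imp},\qquad
m_\alpha|_{t=0}=m^0_\alpha:=\Phi^\ve\varrho_\alpha(p^0_\alpha)s_\alpha^\ve(p^0_g-p^0_w).
\end{equation}

\subsection{Main assumptions}

We equip $\overline\R=[-\infty,\infty]$ with the metric $\dd(r,r')=|\arctan r-\arctan r'|$. All coefficients are measurable in $\omega$.

\begin{itemize}
\item[\bf(A.1)] $0<\Phi\le1$ and $K=\kappa\sK$, where $\sK\xi\cdot\xi\ge|\xi|^2$ and $|\sK|\le\Lambda$ for a constant $\Lambda$. The scalar $\kappa>0$ has locally bounded realizations, and $\E\kappa<\infty$.
\item[\bf(A.2)] The densities $\varrho_\alpha:\R\to[\varrho_-,\varrho_+]\subset(0,\infty)$ are continuous and nondecreasing.
\item[\bf(A.3)] There are a number $c_*$ and random entry pressures $-\infty\le e_-<c_*<e_+\le\infty$ such that $s_g(\omega,\cdot)$ is continuous on $\overline\R$, equals $0$ for $c\le e_-$, equals $1$ for $c\ge e_+$, and is strictly increasing in between. Moreover $s_w=1-s_g$. For each $\omega$, the mobility $\lambda_\alpha\in[0,1]$ is a continuous function of $s_\alpha$ that vanishes exactly at $s_\alpha=0$.
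\end{itemize}
Put $c_-=\operatorname{ess\,inf}e_-$, $c_+=\operatorname{ess\,sup}e_+$, $I=(c_-,c_+)$, $\bar I=[c_-,c_+]$ and $\cC=(I\cap\mathbb Q)\cup\{c_*\}$. Define
\[
a_\alpha(c)=\kappa\lambda_\alpha(c),\qquad
b_c=\min\Big\{\min_{r\ge c\wedge c_*}a_g(r),\ \min_{r\le c\vee c_*}a_w(r)\Big\}.
\]
Then $b_c\le b_{c_*}$, and $b_c>0$ exactly when $e_-<c<e_+$.

For a weight $0\le b\le\kappa$ let $O(b)=\{y:b(\cT_y\omega)>0\}$. We call $b$ {\it regular} if almost surely the following two properties hold.
\begin{itemize}
\item[(i)] The set $O(b)$ is open, and the realization of $1/b$ is locally bounded in it.
\item[(ii)] If $u\in H^1_{\rm loc}(O(b))$ is bounded, vanishes outside a ball, and $\int b|\nabla u|^2<\infty$, then there are $u_n\in C_c^\infty(\R^d)$, supported in a fixed ball, with $\int b|\nabla(u_n-u)|^2\to0$.
\end{itemize}
No uniformity is required here. Given (i), property (ii) is automatic if $O(b)=\R^d$. It holds if $O(b)$ is locally Lipschitz and $b$ is bounded below on bounded parts of $O(b)$. By a cut-off argument it also holds if $b\le C_R\operatorname{dist}(\cdot,\partial O(b))^2$ in each ball $B_R$.

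\begin{itemize}
\item[\bf(A.4)] All the weights $b_c$ and $a_\alpha(c)$ are regular, and $\E[1/b_{c_*}]<\infty$.
\item[\bf(A.5)] $p^0_\alpha\in L^1(Q)$. The functions $p^D_\alpha(x)$ are Lipschitz on $\R^d$, and $\pi^D=p^D_g-p^D_w$ takes values in $\bar I$.
\end{itemize}
{\it Conditions {\bf(A.1)--(A.5)} are assumed throughout.} We write $O_c=O(b_c)$ and $O_c^\ve=\ve O_c$.

Let $\cS(b)$ be the Hilbert space of the fields $\tau\in L^1(\Omega)^d$ that vanish on $\{b=0\}$, have divergence free realizations in $\R^d$, and satisfy $\|\tau\|^2=\E[|\tau|^2/b]<\infty$. A regular weight is {\it conducting} if $O(b)$ is almost surely connected and $\{\E\tau:\tau\in\cS(b)\}=\R^d$. The last requirement says that the effective conductivity of $b$ is nondegenerate. Our connectivity condition is
\begin{itemize}
\item[\bf(C)] The weight $b_c$ is conducting for every $c\in\cC$.
\end{itemize}

\begin{remark}\label{r:ex}
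(a) Suppose that $e_\pm$ are deterministic and $\E[1/b_c]<\infty$ for $c\in I$. Then $O_c=\R^d$ and $\cS(b_c)$ contains the constants, so {\bf(C)} holds. The rock types may be arranged in any measurable way. This covers the setting of \cite{APP}, where each $b_c$ is a constant. It also covers a continuous Gaussian field $\log\kappa$ with the Leverett--van Genuchten law $s_w=(1+(\sqrt\kappa\max(c,0))^n)^{-m}$ and power mobilities.

(b) In a periodic medium, {\bf(C)} just says that each $O_c$ is connected. Indeed, join a point $y$ to its translate by a period $\mathbf e_j$ inside $O_c$. Periodizing and mollifying the tangent measure of this path gives a field in $\cS(b_c)$ whose mean is a nonzero multiple of $\mathbf e_j$.
\end{remark}

Put $\bar\Phi=\E\Phi$ and $\bar s_\alpha=\E[\Phi s_\alpha]/\bar\Phi$. The curve $\bar s_g$ has the properties listed in {\bf(A.3)}, with $c_\pm$ in place of $e_\pm$. The last assumption is used only for the energy identity and for strong convergence.
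\begin{itemize}
\item[\bf(A.6)] $\varrho_w=1$. Either $\varrho_g$ is constant, or the following holds: $\varrho_g\in C^1$ has a bounded derivative, $\bar s_g\in C^1(I)$, $\bar s_g'>0$, and $\bar s_g'/\bar s_g^{\,\gamma}$ lies between two positive constants near $c_-$ for some $\gamma\le1$.
\end{itemize}
In \cite{APP} it holds with $\gamma=0$.

\subsection{Reference pressure and free energy}

Let $[c]^\ve$ be the projection of $c$ onto $[e_-^\ve,e_+^\ve]$. Let $\Pi_c$ be the projection onto the segment with endpoints $c$ and $c_*$. The pressure of an absent phase does not affect $m_\alpha$ or $J_\alpha$, so we normalize it by requiring $\pi=[\pi]^\ve$. Our unknowns are $\pi\in\overline\R$ and $P=\max(p_w,p_g-c_*)$. Thus
\begin{equation}\label{Ppi}
p_g=P+\min(\pi,c_*),\qquad p_w=P+c_*-\max(\pi,c_*).
\end{equation}
The truncations determine $\pi$. Indeed, taking for $\cC_\delta\subset\cC$ a sufficiently fine finite net, we have almost surely
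\begin{equation}\label{net}
\dd(r,r')\le\delta+\sum_{c\in\cC_\delta\cap(e_-,e_+)}|\Pi_cr-\Pi_cr'|\qquad\hbox{for }r,r'\in[e_-,e_+].
\end{equation}

Let $M(\omega,P,\pi)=(\Phi\varrho_\alpha(p_\alpha)s_\alpha(\pi))_{\alpha=w,g}$, and $\bar M=\E M$. These maps extend continuously to $(P,\pi)\in\overline\R{}^2$.

\begin{lemma}\label{l:fibre}
Each nonempty level set of $M(\omega,\cdot)$ in $\overline\R\times[e_-,e_+]$ has the form $L\times\{\pi\}$, where $L$ is a closed interval. The same holds for $\bar M$ in $\overline\R\times\bar I$.
\end{lemma}
\begin{proof}
Suppose that $(P,\pi)$ and $(P',\pi')$ have the same masses and that $\pi<\pi'$. Then $s_g(\pi)<s_g(\pi')$ and $s_w(\pi)>s_w(\pi')$, so both masses are positive. Hence $\varrho_g(p_g)>\varrho_g(p_g')$ and $\varrho_w(p_w)<\varrho_w(p_w')$. By \eqref{Ppi}, the first inequality gives $P>P'$ and the second gives $P<P'$, a contradiction. For fixed $\pi$ both masses are continuous and monotone in $P$.
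\end{proof}

As in \cite{GS,KS}, we use the potentials $\mu_\alpha(p)=\int_0^p dr/\varrho_\alpha(r)$. As a function of $\mu=(\mu_w(p_w),\mu_g(p_g))$, put
\[
W(\omega,\mu)=\Phi\Big(p_w+\int_{c_*}^{p_g-p_w}s_g(c)\,dc\Big).
\]
It is convex and nondecreasing in $(p_w,p_g)$, and $p_\alpha$ is convex in $\mu_\alpha$. So $W$ is convex in $\mu$. It is also $C^1$ and Lipschitz, with $\nabla_\mu W=M$. Let $\mu^D$ correspond to $p^D$. The relative free energy is
\[
H^\ve(x,m)=\sup_{\mu\in\R^2}\big\{m\cdot(\mu-\mu^D)-W^\ve(\mu)+W^\ve(\mu^D)\big\}\ge0,\qquad \cH^\ve(t)=\int_QH^\ve(x,m(x,t))\,dx .
\]
At $m=\nabla_\mu W^\ve(\mu)$, the vector $\mu-\mu^D$ is a subgradient of $H^\ve$, and $H^\ve\le C|\mu-\mu^D|$. The integral is a supremum of affine functionals over simple functions $\mu(x)$, so it is weakly lower semicontinuous in $m$. We define $\bar H$ and $\bar\cH$ in the same way from $\bar W=\E W$.

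\section{Existence result and estimates of a solution}\label{s:exist}

Fix $\ve$, and an $\omega$ for which the properties above hold for all $c\in\cC$. We consider measurable pairs $(P,\pi)$ with $\pi=[\pi]^\ve$ and
\begin{equation}\label{class}
P\in L^2(0,T;H^1(Q)),\qquad \Pi_c\pi\in L^2(0,T;H^1_{\rm loc}(Q\cap O^\ve_c))\quad(c\in\cC).
\end{equation}
At an interface between two rocks, \eqref{class} expresses the graph transmission conditions of \cite{CGP,CP}. In view of \eqref{Ppi} we define
\begin{equation}\label{grad}
\begin{aligned}
\nabla p_g&=\nabla P+\nabla\Pi_c\pi&&\hbox{on }\{e^\ve_-<c<\pi\},\quad c<c_*,\\
\nabla p_w&=\nabla P-\nabla\Pi_c\pi&&\hbox{on }\{\pi<c<e^\ve_+\},\quad c>c_*.
\end{aligned}
\end{equation}
Gradients of Sobolev functions agree a.e.\ on the set where the functions agree. So \eqref{grad} is independent of $c$, and it defines $\nabla p_\alpha$ wherever the phase $\alpha$ is present. Set $F_\alpha=\sqrt{a^\ve_\alpha(\pi)}\,(\nabla p_\alpha-\varrho_\alpha\vec g)$ there, and $F_\alpha=0$ elsewhere. The fluxes and the dissipation are
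\[
J_\alpha=-\varrho_\alpha(p_\alpha)\sqrt{a_\alpha^\ve(\pi)}\,\sK^\ve F_\alpha,\qquad D(t)=\sum_\alpha\int_Q\sK^\ve F_\alpha\cdot F_\alpha\,dx .
\]
We have $\nabla P=\nabla p_w$ on $\{\pi\le c_*\}$ and $\nabla P=\nabla p_g$ on $\{\pi\ge c_*\}$. In $O_c^\ve$, the gradient $\nabla\Pi_c\pi$ equals $\nabla p_g-\nabla p_w$ where $\pi$ lies strictly between $c$ and $c_*$, and vanishes elsewhere. Therefore
\begin{equation}\label{est}
\int_Q\Big(b^\ve_{c_*}|\nabla P|^2+b_c^\ve|\nabla\Pi_c\pi|^2+\frac{|J_\alpha|^2}{\kappa^\ve}\Big)dx\le C\Big(D(t)+\int_Q\kappa^\ve dx\Big).
\end{equation}

\begin{definition}\label{d:sol}
A pair satisfying \eqref{class} is a {\it local solution} if $D\in L^1(0,T)$ and $\partial_tm_\alpha+\dv J_\alpha=0$ in the sense of distributions. We then choose $m$ weakly-$*$ continuous in $t\in[0,T]$.

A local solution is a {\it solution of \eqref{sys}--\eqref{bc}} if its extension by $(P^D,[\pi^D]^\ve)$ satisfies \eqref{class} in $\widetilde Q$, and
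\[
\int_{Q_T}(m_\alpha\partial_t\varphi+J_\alpha\cdot\nabla\varphi)+\int_Qm_\alpha^0\varphi(\cdot,0)=0
\]
for all Lipschitz $\varphi$ vanishing on $\Gi$ and at $t=T$. It is an {\it energy solution} if, in addition,
\begin{equation}\label{energy}
\cH^\ve(t)+\int_0^tD\le\cH^\ve(0)+\sum_\alpha\int_0^t\!\!\int_QJ_\alpha\cdot(\vec g-\nabla\mu_\alpha^D)\qquad\hbox{for all }t\in[0,T].
\end{equation}

A sequence $(P^\ve,\pi^\ve)$ of local solutions, with $\ve\to0$, is {\it admissible} if the functions $N^\ve(t)=D^\ve(t)+\|P^\ve(t)\|_{L^1(Q)}^2$ are bounded in $L^1(0,T)$.
\end{definition}

\begin{theorem}\label{t:exist}
Almost surely, problem \eqref{sys}--\eqref{bc} has an energy solution for every $\ve>0$, and every sequence of energy solutions with $\ve\to0$ is admissible.
\end{theorem}

\begin{theorem}\label{t:energy}
Assume {\bf(A.6)}, and let $s_g$ be independent of $\omega$. Then every solution of \eqref{sys}--\eqref{bc} satisfies \eqref{energy} with equality.
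\end{theorem}

Compactness in time, both here and in Section \ref{s:hom}, comes from the next lemma. It argues at fixed times, in the spirit of \cite{RS}. Let $\mathcal M$ be either $\bar M$, or $M^\ve$ for one fixed $\ve$, restricted as in Lemma \ref{l:fibre}.

\begin{lemma}\label{l:time}
Let $P^k\wto P$ in $L^1(Q_T)$, let $m$ and $\pi^k$ be measurable, let $\ve_k>0$, and let $N^k\ge0$ be bounded in $L^1(0,T)$. Suppose that for a.e.\ $t$ each subsequence on which $N^k(t)$ is bounded has a further subsequence on which
\[
P^k(t)\to P',\qquad \dd(\pi^k(t),[\pi']^{\ve_k})\to0\qquad\hbox{in }L^1(Q),
\]
for some $P',\pi'$ with $\mathcal M(P',\pi')=m(t)$. Then there are measurable $\pi$ and $\tilde P^k$ such that
\[
\mathcal M(P,\pi)=\mathcal M(\tilde P^k,\pi)=m,\qquad \dd(P^k,\tilde P^k)+\dd(\pi^k,[\pi]^{\ve_k})\to0\ \hbox{ in }L^1(Q_T).
\]
\end{lemma}
\begin{proof}
By Fatou's lemma, $\liminf N^k(t)<\infty$ for a.e.\ $t$. So the level set of $\mathcal M$ at $m(x,t)$ contains a point with finite first coordinate. By Lemma \ref{l:fibre} it equals $L(x,t)\times\{\pi(x,t)\}$. It depends measurably on $(x,t)$, being the zero set of a Carath\'eodory function on a compact space.

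Let $\tilde P^k$ be the projection of $P^k$ onto $L$, and let $r^k(t)$ be the integral over $Q$ of the sum of the two distances. In the hypothesis we must have $\pi'=\pi(t)$ and $P'\in L$. Hence $r^k\one_{\{N^k\le n\}}\to0$ a.e., for each $n$. Since $r^k$ is bounded and $|\{N^k>n\}|\le C/n$, we get $r^k\to0$ in $L^1(0,T)$.

On each set $\{|\max L|\le n\}$, the positive part of $P^k-\max L$ is equi-integrable and tends to $0$ in measure. So $P\le\max L$. Likewise $P\ge\min L$.
\end{proof}

Note that $(P,\pi)$ and $(\tilde P^k,\pi)$ give the same density to each phase that is present.

\begin{proof}[Proof of Theorem \ref{t:exist}]
We discretize in time as in \cite{AL}, with step $h$, and add a viscosity $h$. We look for $\mu^n\in\mu^D+(H^1_{\rm inj})^2$ such that
\[
\int_Q\frac{m^n_\alpha-m_\alpha^{n-1}}h\,\varphi+\int_Q(h\nabla\mu_\alpha^n-J_\alpha^n)\cdot\nabla\varphi=0\qquad(\varphi\in H^1_{\rm inj}),
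\]
where $m^n=\nabla_\mu W^\ve(\mu^n)$ and $J^n_\alpha=-\varrho_\alpha^2\lambda^\ve_\alpha K^\ve(\nabla\mu^n_\alpha-\vec g)$. The masses and the coefficients are bounded continuous functions of $\mu^n$. Freezing them and solving the linear problem gives a continuous map of $L^2(Q)^2$ into a bounded subset of $H^1(Q)^2$. Schauder's theorem provides $\mu^n$.

Test with $\mu^n-\mu^D$ and use the subgradient inequality. This gives \eqref{energy} at the grid times for the piecewise constant interpolants, with the extra term $\frac h2\iint|\nabla\mu^h|^2$ on the left and $Ch$ on the right. By \eqref{est} and Young's inequality,
\begin{equation}\label{apriori}
\int_0^TD^h+h\int_{Q_T}|\nabla\mu^h|^2\le C\Big(1+\|p^0\|_{L^1}+\int_Q\kappa^\ve\Big).
\end{equation}
Thus the corresponding normalized pairs $(P^h,\pi^h)$ are bounded in the spaces \eqref{class} on $\widetilde Q$, and $h\nabla\mu^h\to0$ in $L^2$. For $\varphi\in C_c^\infty(Q)$ the equations give $|\int(m^h(t)-m^h(r))\varphi|\le C_\varphi(|t-r|+h)^{1/2}$. Along a subsequence, $m^h(t)$ converges weakly-$*$ to some $m(t)$ for every $t$, while $P^h$ and $F^h_\alpha$ converge weakly in $L^2(Q_T)$.

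Let $N^h=D^h$, and suppose that $N^h(t)$ is bounded. By Rellich's theorem, along a subsequence $P^h(t)$ converges in $L^2(Q)$ and each $\Pi_c\pi^h(t)$ converges a.e.\ in $Q\cap O_c^\ve$. By \eqref{net}, $\pi^h(t)$ converges a.e. So Lemma \ref{l:time} applies. It shows that $m=M^\ve(P,\pi)$, and that $\pi^h$ and $\varrho_\alpha(p_\alpha^h)\sqrt{a^\ve_\alpha(\pi^h)}$ converge in measure to $\pi$ and $\varrho_\alpha(p_\alpha)\sqrt{a^\ve_\alpha(\pi)}$.

In particular $\Pi_c\pi^h\wto\Pi_c\pi$ in the space in \eqref{class}. On each set in \eqref{grad}, the same formula holds for $\nabla p_\alpha^h$ outside a subset of vanishing measure. Hence the weak limit of $F^h_\alpha$ equals $F_\alpha$ wherever the phase is present. Elsewhere $a_\alpha^\ve(\pi^h)\to0$. It follows that $J_\alpha^h\wto J_\alpha$, so $(P,\pi)$ is a solution. Lower semicontinuity gives \eqref{energy}.

For any energy solution, \eqref{energy} bounds $\int_0^TD$ by the right side of \eqref{apriori}. The integrals of $\kappa^\ve$ and $1/b^\ve_{c_*}$ over $Q$ stay bounded by the ergodic theorem. Admissibility follows from \eqref{est} and the Poincar\'e inequality in $W^{1,1}(Q)$.
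\end{proof}

The potentials $\mu_\alpha(p_\alpha)$ need not belong to $H^1$, so the chain rule of \cite{AL} does not give Theorem \ref{t:energy} directly. We use its mechanism twice, in the following form.

\begin{lemma}\label{l:chain}
Let $f:[0,T]\to(-\infty,\infty]$ be lower semicontinuous, with $f(0)<\infty$. Suppose that
\[
f(r)\ge f(t)+\int_t^rR(\theta,t)\,d\theta\qquad\hbox{for a.e. $t$ and all $r$}.
\]
Suppose also that $|R(\theta,t)|\le k(\theta)+k(t)$ with $k\in L^1(0,T)$, and that $R(\theta,\theta+h)\to R(\theta,\theta)$ in $L^1_{\rm loc}(0,T)$ as $h\to0$. Then $f(t)=f(0)+\int_0^tR(\theta,\theta)\,d\theta$ for all $t$.
\end{lemma}
\begin{proof}
Taking $r=0$ shows that $f\in L^1$. Taking $r=t\pm h$ shows that $f'(t)=R(t,t)$ in distributions. Let $\tilde f$ be the absolutely continuous representative. Averaging the hypothesis over $t$ near $r$ gives $f(r)\ge\tilde f(r)$. Lower semicontinuity gives the opposite inequality.
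\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Here $O_c=\R^d$, so $\Pi_c\pi\in L^2(0,T;H^1(Q))$. Besides the weak formulation, we use only that $J_\alpha\in L^2$, that $J_\alpha\cdot\nabla p_\alpha\in L^1$, and that $J_\alpha=0$ where the phase is absent. Moving $c_*$ inside $I$ changes $P$ by an affine function of a truncation of $\pi$. We may therefore assume that $\varrho_+s_g(c_*)<\varrho_-s_g(c_2)$ for some $c_2\in(c_*,c_+)$.

{\it Step 1. A partial Legendre transform.} Put $z=m_g/\Phi^\ve$, $s=1-m_w/\Phi^\ve$ and $\Sigma(c)=\int_{c_*}^cs_g$. Since $\mu_w=p_w$, we have $H^\ve=\Phi^\ve\cE-m\cdot\mu^D+W^\ve(\mu^D)$, where
\[
\cE=\sup_p\{z\mu_g(p)-sp\}+\sup_c\{sc-\Sigma(c)\}.
\]
For $c'<c_*<c''$ in $I$ and $q\in\R$, define
\[
\cE_q=\max_{c'\le c\le c_*}\{z\mu_g(q+c)-\Sigma(c)\}-sq+\max_{c_*\le c\le c''}\{s(c-c_*)-\Sigma(c)\}.
\]
By concavity, the supremum over $c$ in $\cE$ equals $\sup_{c\le c_*}\{sc-\Sigma\}+\sup_{c\ge c_*}\{s(c-c_*)-\Sigma\}$. Taking $p=q+c$ shows that $\cE_q\le\cE$. At a state $(P,\pi)$ the optimal values in $\cE$ are $p=p_g$ and $c=\pi$. By \eqref{Ppi}, at such a state $\cE_P\uparrow\cE$ as $c'\downarrow c_-$ and $c''\uparrow c_+$. This remains true when $\pi$ is infinite.

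The function $\Phi^\ve\cE_q$ is convex in $m$. At a state $(P,\pi)$ its gradient is
\[
\hat\mu_w=q+c_*-\Pi_{c''}\pi,\qquad\hat\mu_g=\mu_g(q+\Pi_{c'}\hat\pi),
\]
where $\hat\pi\in[c_-,c_*]$ solves
\[
\varrho_g(q+\hat\pi)s_g(\hat\pi)=\min\{\varrho_g(p_g)s_g(\pi),\ \varrho_g(q+c_*)s_g(c_*)\}.
\]
If $q=P$, or if $\varrho_g$ is constant, then $\hat\pi=\min(\pi,c_*)$.

{\it Step 2. The gradient of $\hat\pi$.} Let $q\in H^1(Q)$, and suppose that $\varrho_g$ is not constant. Put $\ell=s_g'/s_g$ and $\beta=\varrho_g'/\varrho_g\ge0$. On $\{c_-<\hat\pi<c_*\}$ we have $c_-<\pi<c_2$, and
\begin{equation}\label{hatpi}
\nabla\hat\pi=\frac{\beta(p_g)\nabla p_g+\ell(\pi)\nabla\pi-\beta(q+\hat\pi)\nabla q}{\beta(q+\hat\pi)+\ell(\hat\pi)},\qquad\nabla\pi=\nabla p_g-\nabla P+\nabla\Pi_{c_2}\pi .
\end{equation}
There $s_g(\pi)$ and $s_g(\hat\pi)$ are comparable. By {\bf(A.6)}, $\ell(\pi)$ and $\ell(\hat\pi)$ are comparable and bounded below. So all the scalar coefficients in \eqref{hatpi} are bounded. Moreover, $\Pi_{c'}\hat\pi$ does not depend on $\pi$ when $\pi$ is near $c_\pm$. It is thus a Lipschitz function of $q$, $P$ and two truncations of $\pi$, and it belongs to $L^2(0,T;H^1)$. We obtain
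\begin{equation}\label{dom}
\sum_\alpha|J_\alpha\cdot\nabla\hat\mu_\alpha|\le C\sum_\alpha\big(|J_\alpha\cdot\nabla p_\alpha|+|J_\alpha|^2\big)+C\big(|\nabla P|^2+|\nabla\Pi_{c_2}\pi|^2+|\nabla q|^2\big),
\end{equation}
uniformly in $c',c''$. For constant $\varrho_g$ these conclusions are immediate.

{\it Step 3. Freezing $P$.} Fix $t$ outside a null set and take $q=P(t)$. On $\Gi$ the function $\hat\mu$ equals
\[
\hat\mu^D=\big(P^D+c_*-\Pi_{c''}\pi^D,\ \mu_g(P^D+\Pi_{c'}\pi^D)\big).
\]
The convex functional $\int_Q(\Phi^\ve\cE_q-m\cdot\hat\mu^D)$ has the subgradient $\hat\mu-\hat\mu^D\in L^2(0,T;H^1_{\rm inj})^2$ along the solution. The subgradient inequality and the weak formulation give the hypothesis of Lemma \ref{l:chain}. So this functional is absolutely continuous in time, with derivative $\sum_\alpha\int_QJ_\alpha\cdot\nabla(\hat\mu_\alpha-\hat\mu_\alpha^D)$.

Integrate from $t$ to $r$, and let $c'\downarrow c_-$, $c''\uparrow c_+$. Then $\hat\mu^D\to\mu^D$ in $H^1$. Step 1 and \eqref{dom} give
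\[
\cH^\ve(r)\ge\cH^\ve(t)+\int_t^rR(\theta,t)\,d\theta,\qquad R(\theta,t)=\sum_\alpha\int_QJ_\alpha(\theta)\cdot\nabla(\hat\mu_\alpha-\mu_\alpha^D).
\]
Here $\hat\mu$ is formed with $c'=c_-$ and $c''=c_+$, from the state at time $\theta$ and from $q=P(t)$.

As $h\to0$, the function $q=P(\cdot+h)$ tends to $P$ in $L^2_{\rm loc}(0,T;H^1)$. By \eqref{hatpi}, $\nabla\hat\pi\to\nabla p_g-\nabla P$ in measure on $\{\pi>c_-\}$. This includes the set $\{\pi=c_*\}$: there $\nabla\pi=0$, and $\nabla\hat\pi$ is either $0$ or given by \eqref{hatpi}, which tends to $0$. By \eqref{dom}, Lemma \ref{l:chain} applies to $\cH^\ve$. Finally, $R(t,t)=-D(t)+\sum_\alpha\int_QJ_\alpha\cdot(\vec g-\nabla\mu^D_\alpha)$.
\end{proof}

\section{Homogenization result}\label{s:hom}

\subsection{Stochastic two-scale convergence. Compactness results}

By the ergodic theorem \cite[Chapter 7]{JKO}, for $f\in L^1(\Omega)$ we have $f^\ve\wto\E f$ in $L^1_{\rm loc}$ almost surely. In particular $f^\ve$ is locally equi-integrable along any sequence $\ve\to0$. Let $f(\omega,z)$ be continuous in $z$ on a compact metric space, with $\sup_z|f|\in L^q(\Omega)$, where $q=1$ or $2$. Almost surely, for all measurable functions $z,z^\ve,\tilde z^\ve$ on a bounded set,
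\begin{equation}\label{erg}
\begin{gathered}
f^\ve(z)\wto\E f(\cdot,z)\quad\hbox{in }L^q,\\
f^\ve(z^\ve)-f^\ve(\tilde z^\ve)\to0\quad\hbox{in }L^q\quad\hbox{if }\operatorname{dist}(z^\ve,\tilde z^\ve)\to0\hbox{ in measure}.
\end{gathered}
\end{equation}
To see this, apply the ergodic theorem to $\sup_z|f|^q$, to the $q$-th powers of the moduli of continuity of $f$ at the scales $1/n$, and to $f(\cdot,z_j)$ for a dense sequence $z_j$. Then approximate $z$ by simple functions. Only countably many such functions, determined by the medium, are applied to the solutions below. We fix a {\it typical} $\omega$, for which the conclusions hold for all of them.

We use the realization-wise two-scale convergence of \cite{ZP}. Fix a countable dense set $\mathcal A\subset L^2(\Omega)^d$ that is invariant under $\sK$ and $\sK^T$ and contains the test fields used below. A bounded sequence $F^\ve\in L^2(Q_T)^d$ {\it two-scale converges} to $F\in L^2(Q_T\times\Omega)^d$ if $F^\ve\cdot\psi^\ve\wto\E[F\cdot\psi]$ in $L^1(Q_T)$ for all $\psi\in\mathcal A$.

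For finite sums $\Theta=\sum\varphi_i\psi_i$, with $\varphi_i\in L^\infty(Q_T)$ and $\psi_i\in\mathcal A$, we have $\|\Theta^\ve\|_{L^2(Q_T)}\to\|\Theta\|_{L^2(Q_T\times\Omega)}$. By a diagonal argument and the Riesz theorem, every bounded sequence has a two-scale convergent subsequence, and the norm is lower semicontinuous. Let $\Psi(\omega,r)$, $r\in\overline\R$, be as in \eqref{erg} with $q=2$, and let $\Psi(\cdot,r)\in\mathcal A$ for rational $r$. Approximating a measurable $\pi$ by simple functions, we get
\begin{equation}\label{ts}
F^\ve\cdot\Psi^\ve(\pi)\wto\E[F\cdot\Psi(\pi)]\quad\hbox{in }L^1(Q_T).
\end{equation}

Let $b$ be regular, $\tau\in\cS(b)$, and let $U$ be open. If $u\in H^1_{\rm loc}(U\cap\ve O(b))$ is bounded and $\int_Ub^\ve|\nabla u|^2<\infty$, then
\begin{equation}\label{prod}
\dv(u\tau^\ve)=\tau^\ve\cdot\nabla u\quad\hbox{in }U.
\end{equation}
This follows by applying property (ii) to $u\varphi$, with $\varphi\in C_c^\infty(U)$.

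The next lemma takes the place of an extension operator. Its last step uses singular integrals as in Allard's strong constancy lemma and in \cite{DR}.

\begin{lemma}\label{l:rellich}
Let $b$ be conducting. Almost surely the following holds. Let $U$ be bounded and open, and let $u^\ve\in H^1_{\rm loc}(U\cap\ve O(b))$ satisfy $|u^\ve|\le C$ and $\int_Ub^\ve|\nabla u^\ve|^2\le C$. Then, along a subsequence, $\int_{U\cap\ve O(b)}|u^\ve-u|\to0$ for some $u\in L^\infty(U)$.
\end{lemma}
\begin{proof}
Using cut-off functions and a diagonal argument, we may take $U=\R^d$ and assume that all $u^\ve$ vanish outside a fixed ball. Put $O=O(b)$ and $\chi=\one_{\{b>0\}}$. For $L\in\mathbb N$ let $\langle\cdot\rangle_x$ be the average over $B_{\ve L}(x)$. Let $k^\ve(x)$ be the average of $u^\ve$ over $B_{\ve L}(x)\cap\ve O$, or $0$ if this set is empty. We claim that, for fixed $L$,
\begin{equation}\label{block}
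\int\langle\chi^\ve|u^\ve-k^\ve(x)|\rangle_x\,dx\to0.
\end{equation}

Let $V$ run over the connected finite unions of open rational balls. For $\delta>0$ consider the events
\[
V\subset O\cap B_n,\qquad b\ge1/n\ \hbox{ a.e.\ in }V,\qquad|(O\cap B_L)\setminus V|\le\delta .
\]
By the projection theorem they are measurable up to null sets. Since $O$ is open and connected, these countably many events cover almost all of $\Omega$. Choose finitely many whose union has probability at least $1-\delta$. If $\cT_{x/\ve}\omega$ lies in this union, the Poincar\'e inequality in $V$ bounds the integrand in \eqref{block} by
\[
C\delta+C_\delta\,\ve\Big(\ve^{-d}\int_{B_{\ve n}(x)}b^\ve|\nabla u^\ve|^2\Big)^{1/2},
\]
with $n=n(\delta)$. The integral of the last term over a bounded set is $O(\ve)$. The remaining points $x$ contribute at most $C\delta+o(1)$, by the ergodic theorem. This proves \eqref{block}.

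Choose $\tau_j\in\cS(b)$ with $\E\tau_j=\mathbf e_j$, and put $r_j^\ve(x)=k^\ve(x)\mathbf e_j-\langle u^\ve\tau_j^\ve\rangle_x$. By \eqref{block} and the equi-integrability of $\tau^\ve_j$,
\[
\limsup_{\ve\to0}\|r_j^\ve\|_{L^1}\le C\,\E\Big|\mathbf e_j-\frac1{|B_L|}\int_{B_L}\tau_j(\cT_y\omega)\,dy\Big| .
\]
The right side tends to $0$ as $L\to\infty$. So we can let $L=L(\ve)$ grow so slowly that $\ve L\to0$, that \eqref{block} persists, and that $r_j^\ve\to0$ in $L^1$.

By \eqref{prod}, $\partial_jk^\ve=f_j^\ve+\dv r_j^\ve$, where $f_j^\ve=\langle\tau_j^\ve\cdot\nabla u^\ve\rangle$ is bounded in $L^1$. All these functions are supported in a fixed ball. If $\Gamma$ is the fundamental solution of the Laplacian, then
\[
k^\ve=\sum_j\partial_j\Gamma*f_j^\ve+\sum_j\partial_j\dv(\Gamma*r_j^\ve).
\]
The first sum is precompact in $L^1_{\rm loc}$, because $\nabla\Gamma\in L^1_{\rm loc}$. The second tends to $0$ in measure, by the weak type $(1,1)$ inequality of Calder\'on and Zygmund. Since $k^\ve$ is bounded, a subsequence converges in $L^1$ to some $u$. Now \eqref{block} and the continuity of translations in $L^1$ give $\int\chi^\ve|u^\ve-u|\to0$.
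\end{proof}

The two phases play symmetric roles, so we often treat only the gas.

\begin{lemma}\label{l:dense}
Assume {\bf(C)}, and let $c_-<r\le c_+$. The union of the spaces $\cS(b_c)$, over $c\in\cC$ with $c<r\wedge c_*$, is dense in $\cS(a_g(r))$.
\end{lemma}
\begin{proof}
Put $a=a_g(r)$. For these $c$ we have $b_c\le a$, and the sets $O_c$ increase to $O(a)$. So $a$ is conducting. Let $\xi$ satisfy $\E[a|\xi|^2]<\infty$, and $\E[\tau\cdot\xi]=0$ for all $\tau$ in the union. We must prove the same identity for all $\tau\in\cS(a)$.

Let $Y$ be a finite union of closed rational cubes, and let $f$ be a smooth divergence free field supported in $Y$. Let $A$ be any event on which the realization of $b_c$ is at least $1/n$ a.e.\ in $Y$. The field $\tau(\omega)=\int f(y)\one_A(\cT_{-y}\omega)\,dy$ is bounded and divergence free, and it vanishes a.s.\ on $\{b_c<1/n\}$. Hence $\tau\in\cS(b_c)$, and
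\[
0=\E[\tau\cdot\xi]=\E\Big[\one_A\int f(y)\cdot\xi(\cT_y\omega)\,dy\Big].
\]
Use a countable dense set of fields $f$ for each $Y$. It follows that almost surely the realization of $\xi$ is orthogonal to all divergence free fields in $C_c^\infty(O(a))$. By de Rham's theorem it equals $\nabla\phi$ in $O(a)$, with $\phi\in H^1_{\rm loc}(O(a))$.

Fix $\tau\in\cS(a)$ and a realization that is typical for the objects at hand. In the unit ball $U$ put $u^\ve=\arctan(\ve\phi(x/\ve)-k_\ve)$, where the constant $k_\ve$ makes the integral of $u^\ve$ over $U\cap\ve O(a)$ vanish. Lemma \ref{l:rellich} gives a limit $u$ with $\int_Uu=0$. By \eqref{prod}, $\dv(u^\ve\tau^\ve)=\cos^2(u^\ve)(\tau\cdot\xi)^\ve$. In the limit,
\[
\E\tau\cdot\nabla u=\cos^2(u)\,\E[\tau\cdot\xi].
\]
The same identity holds for fields $\tau_j\in\cS(b_c)$ with $\E\tau_j=\mathbf e_j$, and for these the right side vanishes. So $u$ is constant, hence $u=0$, and $\E[\tau\cdot\xi]=0$.
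\end{proof}

We say that a sequence reaches {\it capillary equilibrium} if, for some measurable $\pi:Q_T\to\bar I$,
\begin{equation}\label{LE}
\dd(\pi^\ve,[\pi]^\ve)\to0\quad\hbox{in }L^1(Q_T).
\end{equation}
By \eqref{erg}, applied to $s_g$ and to its inverse, this is equivalent to $s_\alpha^\ve(\pi^\ve)-s_\alpha^\ve(\pi)\to0$ in $L^q(Q_T)$ for all $q<\infty$.

\begin{theorem}\label{t:comp}
Assume {\bf(C)}. Almost surely, every admissible sequence has a subsequence that satisfies \eqref{LE} and, for some $P$,
\begin{equation}\label{conv}
\begin{gathered}
P^\ve\wto P\ \hbox{ in }L^1(Q_T),\qquad m^\ve-M^\ve(P,\pi)\to0\ \hbox{ in }L^1(Q_T),\\
\sqrt{a^\ve_\alpha(\pi^\ve)}\,\big(\varrho_\alpha(p_\alpha^\ve)-\varrho_\alpha(p_\alpha)\big)\to0\ \hbox{ in }L^2(Q_T).
\end{gathered}
\end{equation}
Moreover, $m^\ve(t)\wto m(t)$ for every $t$, where $m=\bar M(P,\pi)$ a.e. Without {\bf(C)}, the same conclusions hold for admissible sequences that satisfy \eqref{LE}.
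\end{theorem}
\begin{proof}
By \eqref{est}, $P^\ve$ is bounded in $L^2(0,T;W^{1,1}(Q))$, hence in $L^q(Q_T)$ for some $q>1$. Also $J^\ve_\alpha$ is bounded in $L^2(0,T;L^1(Q))$. So we may assume that $P^\ve\wto P$, and that $m^\ve(t)\wto m(t)$ for every $t$.

We check the hypothesis of Lemma \ref{l:time} for $\bar M$. Fix $t$ and a subsequence on which $N^\ve(t)$ is bounded. Along a further subsequence $P^\ve(t)\to P'$ in $L^1(Q)$, and Lemma \ref{l:rellich} gives a limit $u_c$ of $\Pi_c\pi^\ve(t)$ on $O_c^\ve$ for every $c\in\cC$.

The indicator of $O_c^\ve$ converges weakly to a positive constant. Hence $u_{c'}=\Pi_{c'}u_c$ whenever $c'$ lies between $c$ and $c_*$. If $c<c_*<c'$ are close to $c_*$, then $O_c\cap O_{c'}$ also has positive density, so $(u_c-c_*)(u_{c'}-c_*)=0$. These relations show that $u_c=\Pi_c\pi'$ for a single function $\pi':Q\to\bar I$. By \eqref{net}, $\dd(\pi^\ve(t),[\pi']^\ve)\to0$ in $L^1(Q)$. This is the only use of {\bf(C)}. If \eqref{LE} is known instead, we pass to a subsequence on which it holds at a.e.\ time, and take $\pi'=\pi(t)$.

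Since $M^\ve(P',[\pi']^\ve)=M^\ve(P',\pi')$, formula \eqref{erg} gives $m(t)=\bar M(P',\pi')$. Lemma \ref{l:time} now yields \eqref{LE}. Apply \eqref{erg} to the functions $M$, $\sqrt{a_\alpha}$ and $\varrho_\alpha\sqrt{a_\alpha}$ of $(P,\pi)$. It allows us to replace $(P^\ve,\pi^\ve)$ by $(\tilde P^\ve,\pi)$, where these functions take the same values as at $(P,\pi)$. This proves \eqref{conv}.
\end{proof}

\subsection{Effective system and homogenization theorems}

For $c\in\bar I$ and $\eta\in\R^d$, the Lax--Milgram lemma gives a unique $\sigma\in\cS(a_\alpha(c))$ such that
\begin{equation}\label{cell}
\E\big[(\lambda_\alpha(c)K)^{-1}\sigma\cdot\tau\big]=\eta\cdot\E\tau\qquad\hbox{for all }\tau\in\cS(a_\alpha(c)).
\end{equation}
We define $A_\alpha^{\rm hom}(c)\eta=\E\sigma$. When $\lambda_\alpha(c)K$ is bounded and uniformly elliptic, \eqref{cell} says that $\sigma=\lambda_\alpha(c)K(\eta+\xi_\eta)$ with $\xi_\eta\in L^2_{\rm pot}(\Omega)$. This is the usual cell problem. In particular $A_\alpha^{\rm hom}=\lambda_\alpha K^{\rm hom}$ for a single rock type. The effective system is
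\begin{equation}\label{hom}
\begin{gathered}
\partial_t\big(\bar\Phi\varrho_\alpha(p_\alpha)\bar s_\alpha(\pi)\big)+\dv J_\alpha=0,\qquad\pi=p_g-p_w,\\
J_\alpha=-\varrho_\alpha(p_\alpha)A_\alpha^{\rm hom}(\pi)\eta_\alpha,\qquad\eta_\alpha=\nabla p_\alpha-\varrho_\alpha(p_\alpha)\vec g .
\end{gathered}
\end{equation}
Solutions are understood as in Definition \ref{d:sol}, with $P,\Pi_c\pi\in L^2(0,T;H^1(Q))$ and with the dissipation $\bar D=\sum_\alpha\int_QA_\alpha^{\rm hom}(\pi)\eta_\alpha\cdot\eta_\alpha$. In \eqref{bc}, $\Phi^\ve s_\alpha^\ve$ is replaced by $\bar\Phi\bar s_\alpha$.

\begin{theorem}\label{t:hom}
Assume {\bf(C)}. The matrices $A_\alpha^{\rm hom}$ are continuous on $\bar I$, and positive definite where $\bar s_\alpha>0$. Almost surely, every admissible sequence has a subsequence for which \eqref{LE} and \eqref{conv} hold, $(P,\pi)$ is a local solution of \eqref{hom}, and $J_\alpha^\ve\wto J_\alpha$ in $L^1(Q_T)$. If the pairs $(P^\ve,\pi^\ve)$ satisfy \eqref{bc}, so does the limit.
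\end{theorem}

\begin{theorem}\label{t:strong}
Assume {\bf(C)} and {\bf(A.6)}, and let $(P^\ve,\pi^\ve)$ be energy solutions. Along the subsequence of Theorem \ref{t:hom},
\[
P^\ve\to P\ \hbox{ strongly in }L^2(0,T;L^1(Q)),\qquad\int_0^TD^\ve\to\int_0^T\bar D .
\]
\end{theorem}

\begin{corollary}\label{c:app}
Under the hypotheses of \cite{APP}, almost surely every sequence of weak solutions has a subsequence along which $p_w^\ve\to p_w$ and $p_g^\ve\to p_g$ strongly in $L^2(Q_T)$. The limit solves the effective problem, the dissipation converges, and
\[
\sqrt{\lambda_\alpha(\pi^\ve)}\,\big(\nabla p_\alpha^\ve-\varrho_\alpha(p^\ve_\alpha)\vec g\,\big)-({\rm Id}+\xi^\ve)\sqrt{\lambda_\alpha(\pi)}\,\eta_\alpha\to0\quad\hbox{in }L^1(Q_T).
\]
Here $\xi$ is the matrix with columns $\xi_{\mathbf e_j}$.
\end{corollary}

\begin{theorem}\label{t:nec}
Let $\vec g=0$. Suppose that one of the following holds.
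\begin{itemize}
\item[\rm(a)] For some $c\in\cC$, the set $O_c$ is disconnected with positive probability.
\item[\rm(b)] Each $\lambda_\alpha$ is nondecreasing in $s_\alpha$, both $\lambda_\alpha(\cdot,c_*)$ are bounded below by a positive constant, and {\bf(C)} fails.
\end{itemize}
Then almost surely there is an admissible sequence of which no subsequence reaches capillary equilibrium.
\end{theorem}

Thus, for mobilities as in (b), condition {\bf(C)} is equivalent to capillary equilibrium along a subsequence of every admissible sequence. By Remark \ref{r:ex}(b), in periodic media this equivalence holds without the extra conditions on the mobilities.

\subsection{Proof of the homogenization theorem}

\begin{lemma}\label{l:flux}
Let an admissible sequence satisfy \eqref{LE} and \eqref{conv}, and let $F_\alpha^\ve$ two-scale converge to $F_\alpha$. Then $\sigma_\alpha=\sqrt{a_\alpha(\pi)}\,\sK F_\alpha$ belongs to $\cS(a_\alpha(\pi))$ for a.e.\ $(x,t)$, and $J_\alpha^\ve\wto-\varrho_\alpha(p_\alpha)\E\sigma_\alpha$ in $L^1(Q_T)$.
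\end{lemma}
\begin{proof}
By \eqref{conv} and \eqref{erg}, $J_\alpha^\ve+\varrho_\alpha(p_\alpha)\sqrt{a^\ve_\alpha(\pi)}\,\sK^\ve F_\alpha^\ve\to0$ in $L^1$. So \eqref{ts} gives the weak limit.

Let $\psi(\omega)=\int\zeta(y)\one_A(\cT_{-y}\omega)\,dy$, with $\zeta\in C_c^\infty(\R^d)$ and $A\in\mathcal F$ taken from countable dense families. Test the conservation law with $\ve\varphi\psi^\ve$, where $\varphi\in C_c^\infty(Q_T)$. Only the term containing $\nabla\psi$ survives in the limit. For a.e.\ $(x,t)$ we get
\[
0=\E[\sigma_\alpha\cdot\nabla\psi]=\E\Big[\one_A\int\sigma_\alpha(\cT_y\omega)\cdot\nabla\zeta(y)\,dy\Big].
\]
Hence the realizations of $\sigma_\alpha$ are divergence free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
Take the subsequence of Theorem \ref{t:comp}, and assume that $F^\ve_\alpha$ two-scale converges to $F_\alpha$. We say that an equi-integrable sequence $f^\ve$ converges to $f$ {\it slicewise} if
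\[
\int_0^T\Big|\int_Q(f^\ve-f)\varphi\,dx\Big|\,dt\to0\qquad\hbox{for all }\varphi\in L^\infty(Q_T).
\]
This implies weak convergence in $L^1$. It suffices to check it for $\varphi\in C_c^\infty(Q_T)$.

{\it Step 1. Gradients.} We claim that $P,\Pi_c\pi\in L^2(0,T;H^1(Q))$, and that for $\tau$ in a countable dense subset of $\cS(b_c)$,
\begin{equation}\label{slice}
\tau^\ve\cdot\nabla\Pi_c\pi^\ve\to\E\tau\cdot\nabla\Pi_c\pi,\qquad(\tau^\ve-\E\tau)\cdot\nabla P^\ve\to0\qquad\hbox{slicewise}.
\end{equation}
We include in this subset fields with means $\mathbf e_1,\dots,\mathbf e_d$. By \eqref{est},
\[
\int_{Q_T}|\varphi\,\tau^\ve\cdot\nabla\Pi_c\pi^\ve|\le C\Big(\int_{Q_T}\varphi^2\,(|\tau|^2/b_c)^\ve\Big)^{1/2}.
\]
So the first sequence in \eqref{slice} is equi-integrable, and its weak limits lie in $L^2$. The same is true of the second sequence and of $\nabla P^\ve$, since constant fields belong to $\cS(b_{c_*})$.

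By \eqref{LE}, $\tau^\ve(\Pi_c\pi^\ve-\Pi_c\pi)\to0$ in $L^1(Q_T)$. Also $\tau^\ve\Pi_c\pi(t)\wto\E\tau\,\Pi_c\pi(t)$ for each $t$. With \eqref{prod} this gives the regularity of $\Pi_c\pi$ and the first limit.

For the second limit put $\tau_0=\tau-\E\tau$, and let $P^\ve_n$ be $P^\ve$ truncated at $\pm n$. Since $|\{|P^\ve|>n\}|\le C/n$, equi-integrability allows us to replace $P^\ve$ by $P^\ve_n$. Integration by parts leads to $\int_QP_n^\ve\,\tau_0^\ve\cdot\nabla\varphi$. Mollifying the bounded function $P_n^\ve$ in $x$ at scale $\delta$ changes it by $O(\delta)$ in $L^1$ on the support of $\varphi$, uniformly in $\ve$. By equi-integrability the resulting error is uniformly small. The mollified functions are uniformly Lipschitz in $x$, and $\tau_0^\ve\wto0$. This proves \eqref{slice}.

If \eqref{bc} holds, the same argument works in $\widetilde Q$ and gives the Dirichlet conditions for the limit.

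{\it Step 2. Identification of the flux.} Let $c<c_*$, let $\tau$ be as above, and put $\Psi(r)=\tau/\sqrt{a_g(r\vee c)}$. Then $|\Psi|\le|\tau|/\sqrt{b_c}\in L^2(\Omega)$. On $\{\pi^\ve>c\}$, formula \eqref{grad} gives
\[
\tau^\ve\cdot\big(\nabla P^\ve+\nabla\Pi_c\pi^\ve-\varrho_g(p_g^\ve)\vec g\,\big)=F_g^\ve\cdot\Psi^\ve(\pi^\ve),\qquad\tau^\ve=\sqrt{a_g^\ve(\pi^\ve)}\,\Psi^\ve(\pi^\ve).
\]
By \eqref{LE}, the part of $\{\pi>c\ge\pi^\ve\}$ with $x\in O_c^\ve$ has vanishing measure. All terms are equi-integrable and vanish off $O_c^\ve$. Using \eqref{conv} and \eqref{erg}, we obtain
\begin{equation}\label{ident}
\one_{\{\pi>c\}}\Big[\tau^\ve\cdot\big(\nabla P^\ve+\nabla\Pi_c\pi^\ve-\varrho_g(p_g)\vec g\,\big)-F_g^\ve\cdot\Psi^\ve(\pi)\Big]\to0\quad\hbox{in }L^1(Q_T).
\end{equation}
By \eqref{slice} and \eqref{ts},
\[
\E\tau\cdot\eta_g=\E[F_g\cdot\Psi(\pi)]=\E\big[(\lambda_g(\pi)K)^{-1}\sigma_g\cdot\tau\big]\quad\hbox{a.e.\ on }\{\pi>c\}.
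\]
Lemmas \ref{l:dense} and \ref{l:flux} show that $\sigma_g$ solves \eqref{cell} for $\eta=\eta_g$, a.e.\ on $\{\pi>c_-\}$. On $\{\pi=c_-\}$ both $\sigma_g$ and $A_g^{\rm hom}$ vanish. So $\E\sigma_g=A_g^{\rm hom}(\pi)\eta_g$, and likewise for water. Taking $\tau=\sigma_\alpha$ in \eqref{cell} gives
\begin{equation}\label{diss}
\bar D\le\sum_\alpha\int_Q\E[\sK F_\alpha\cdot F_\alpha]\in L^1(0,T).
\end{equation}
The masses and the fluxes converge weakly, and so do the initial masses, by \eqref{erg}. We can therefore pass to the limit in the weak formulation.

{\it Step 3. The effective matrices.} By \eqref{cell}, $A_g^{\rm hom}(r)\eta\cdot\eta$ is comparable to $\|\sigma\|^2$. It vanishes only if $\eta\perp\E\tau$ for all $\tau\in\cS(a_g(r))$. For $r>c_-$, condition {\bf(C)} then forces $\eta=0$.

Let $r_k\to r$, and let $\sigma_k$ solve \eqref{cell} at $r_k$. Along a subsequence $\sigma_k/\sqrt{a_g(r_k)}\wto f$ in $L^2(\Omega)$. Then $\sigma_k\wto\sigma=\sqrt{a_g(r)}f$ in $L^1(\Omega)$, and $\sigma\in\cS(a_g(r))$. If $r=c_-$, then $\sigma=0$. Otherwise dominated convergence gives \eqref{cell} for the fields $\tau$ of Lemma \ref{l:dense}, hence for all $\tau$. This proves continuity.
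\end{proof}

\subsection{Proof of strong convergence}

\begin{proof}[Proof of Theorem \ref{t:strong}]
It suffices to argue along a further subsequence on which $F_\alpha^\ve$ two-scale converges. The limit has $J_\alpha\in L^2$, by Lemma \ref{l:flux}, and $J_\alpha\cdot\nabla p_\alpha\in L^1$, by \eqref{diss}. So the proof of Theorem \ref{t:energy} applies to it, and the limit satisfies the energy identity.

Insert a simple function $\mu(x)$ in the definition of $H^\ve$, use \eqref{erg}, and take the supremum. This gives
\begin{equation}\label{lsc}
\bar\cH(t)\le\liminf\cH^\ve(t)\qquad\hbox{for all }t.
\end{equation}
At $t=0$ the supremum is attained at the potentials $\mu^0$ of $p^0$, and $H^\ve\le C|\mu^0-\mu^D|$. Hence $\cH^\ve(0)\to\bar\cH(0)$. Comparing \eqref{energy} with the identity for the limit, we find $\limsup\int_0^TD^\ve\le\int_0^T\bar D$.

Let $\Theta_\alpha$ be finite sums $\sum\varphi_i\psi_i$ as above. Expanding the quadratic form and using \eqref{diss}, we get
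\begin{equation}\label{strong}
\limsup_{\ve\to0}\sum_\alpha\|F_\alpha^\ve-\Theta_\alpha^\ve\|^2_{L^2(Q_T)}\le\Lambda\sum_\alpha\|F_\alpha-\Theta_\alpha\|^2_{L^2(Q_T\times\Omega)} .
\end{equation}
The right side can be made arbitrarily small. Consequently $\int_0^TD^\ve$ tends to $\sum_\alpha\int_{Q_T}\E[\sK F_\alpha\cdot F_\alpha]$, which must equal $\int_0^T\bar D$. Moreover $D^\ve$ is equi-integrable on $(0,T)$.

For each fixed $t$, the product $\Theta_g^\ve\cdot\Psi^\ve(\pi)$ converges weakly in $L^1(Q)$. By \eqref{strong}, $F_g^\ve\cdot\Psi^\ve(\pi)$ converges slicewise. Now use \eqref{ident} and \eqref{slice} with $\E\tau=\mathbf e_j$. They show that $\nabla P^\ve\to\nabla P$ slicewise on $\{\pi>c\}$, for $c<c_*$. The water equation gives the same on $\{\pi<c'\}$, for $c'>c_*$. These two sets cover $Q_T$.

The embedding $W^{1,1}(Q)\subset L^1(Q)$ is compact. Arguing by contradiction, we find for each $\delta>0$ finitely many $\varphi_i\in C_c^\infty(\widetilde Q)^d$ such that
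\[
\|u\|_{L^1}\le\delta\|\nabla u\|_{L^1}+\sum_i\Big|\int_Q\nabla u\cdot\varphi_i\Big|\qquad\hbox{for }u\in W^{1,1}(Q),\ u=0\hbox{ on }\Gi .
\]
Applied to $P^\ve(t)-P(t)$, this gives $P^\ve\to P$ in $L^1(Q_T)$. Since $\|P^\ve(t)\|_{L^1}^2\le C(1+D^\ve(t))$ is equi-integrable, the convergence holds in $L^2(0,T;L^1(Q))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:app}]
For the weak solutions of \cite{APP}, the functions $P$ and $\Pi_c\pi$ are Lipschitz functions of the global pressure and of the Kirchhoff transform of the saturation. These solutions therefore satisfy Definition \ref{d:sol}, and they are energy solutions by Theorem \ref{t:energy}.

Here $P^\ve$ is bounded in $L^2(0,T;H^1(Q))$. Theorem \ref{t:strong} and interpolation give $P^\ve\to P$ in $L^2(Q_T)$. As $\bar I$ is bounded, $\pi^\ve\to\pi$ in $L^2(Q_T)$, and \eqref{Ppi} gives the convergence of the phase pressures.

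Finally take $\kappa$ constant. Equality in \eqref{diss} shows that $F_\alpha=0$ where $\lambda_\alpha(\pi)=0$, so $F_\alpha=({\rm Id}+\xi)\sqrt{\kappa\lambda_\alpha(\pi)}\,\eta_\alpha$. Use \eqref{strong} with $\Theta_\alpha=({\rm Id}+\xi)\varphi_\alpha$, where $\varphi_\alpha$ is bounded and close to $\sqrt{\kappa\lambda_\alpha(\pi)}\,\eta_\alpha$ in $L^2$. Since $\xi^\ve$ is bounded in $L^2$, the corrector statement follows.
\end{proof}

\subsection{Necessity of the connectivity condition}

\begin{proof}[Proof of Theorem \ref{t:nec}]
The weight $b_{c_*}$ is always conducting. By symmetry we may suppose that the failure occurs at a level $c<c_*$.

{\it Case} (a). Declare some components of $O_c^\ve$ to be full. Put $P=0$, put $\pi=c$ on the full components, and put $\pi=e_-^\ve$ elsewhere. Each $\Pi_r\pi$ is locally constant on $O_r^\ve$. So this is a steady local solution with $D=0$.

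By countability and stationarity, there are $c'\in\cC$ with $c'<c$ and $y\in\mathbb Q^d$ such that the following event has positive probability: $0$ and $y$ belong to $O_{c'}$, and they lie in different components of $O_c$. Fix a ball $U\Subset Q$. For small $\ve$, the set of $x\in U$ for which $\cT_{x/\ve}\omega$ belongs to this event has measure at least $2\delta>0$.

Fill the components independently with probability $1/2$. By averaging, some choice satisfies $|\Pi_{c'}\pi^\ve(x+\ve y)-\Pi_{c'}\pi^\ve(x)|=c-c'$ on a set of measure at least $\delta$, on which both $x$ and $x+\ve y$ lie in $O_{c'}^\ve$. But \eqref{LE} would imply $\one_{O^\ve_{c'}}(\Pi_{c'}\pi^\ve-\Pi_{c'}\pi)\to0$ in $L^1$. This contradicts the continuity of translations of $\Pi_{c'}\pi$.

{\it Case} (b). Now $b_c$ and $a_g(c)$ are comparable, and $\cS(a_g(r))\subset\cS(b_c)$ for $r\le c$. In view of (a), we may assume that there is a unit vector $\mathbf e$ orthogonal to $\E\tau$ for all $\tau\in\cS(b_c)$. Suppose that, for a typical $\omega$, every admissible sequence has a subsequence satisfying \eqref{LE}.

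Fix $c_-<c_1<c_2<c$ and $k\in\mathbb N$. Take energy solutions with the data
\[
p_w^0=p_w^D=0,\qquad p_g^0=p_g^D=\pi_k:=c_1+(c_2-c_1)\sin^2(k\,x\cdot\mathbf e).
\]
Then $\cH^\ve(0)=0$. Along a subsequence, the last assertion of Theorem \ref{t:comp} and Lemma \ref{l:flux} apply. The limit flux satisfies $J_g\cdot\mathbf e=0$ on $\{\pi\le c\}$, and $\int_0^t\int_Q|J_g|^2\le C\liminf\int_0^tD^\ve$. Since $\nabla\mu_g^D$ is parallel to $\mathbf e$, inequalities \eqref{energy} and \eqref{lsc} give
\[
\bar\cH(t)+\frac12\limsup_{\ve\to0}\int_0^tD^\ve\le C_k\int_0^t|\{x:\pi(x,\theta)>c\}|\,d\theta .
\]
The function $\bar H$ is lower semicontinuous in $(x,m)$, and it vanishes only at $m=\bar M(0,\pi_k(x))$. By Lemma \ref{l:fibre} and compactness, it has a positive lower bound on the states with $\pi\ge c$. So the right side is at most $C_k'\int_0^t\bar\cH$. Gronwall's lemma gives $\bar\cH=0$. Hence $\pi=\pi_k$ and $\int_0^TD^\ve\to0$.

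Put $v=\Phi s_g$ and $\bar v=\E v$. Let $z_j:Q_T\to\bar I$ be a sequence that is dense for convergence in measure. For each $k$, weak lower semicontinuity lets us choose one of the solutions above, with $\ve=\ve_k<1/k$, such that $\int_0^TD^\ve\le1$ and
\[
\|v^\ve(\pi^\ve)-v^\ve(z_j)\|_{L^1}\ge\|\bar v(\pi_k)-\bar v(z_j)\|_{L^1}-1/k\qquad(j\le k).
\]
Since $P^D=0$, the chosen solutions form an admissible sequence. By assumption, a subsequence satisfies \eqref{LE} with some limit $z$. By \eqref{erg} and the monotonicity of $v$, the left side tends to $\|\bar v(z)-\bar v(z_j)\|_{L^1}$. Taking $z_j$ close to $z$, we conclude that $\bar v(\pi_k)\to\bar v(z)$ in $L^1$ along this subsequence. This is impossible, because $\bar v(\pi_k)$ is a fixed nonconstant periodic function of $k\,x\cdot\mathbf e$.
\end{proof}

\begin{remark}
Without {\bf(C)}, the mean saturation and the pressure gradients need not determine the flux. Let $d\ge2$, $\Phi=1$, $K={\rm Id}$, $\varrho_\alpha=1$, $\vec g=0$ and $\lambda_g=s_g^2$. Take two rocks with different values of $e_-$, alternating in layers parallel to $\mathbf e_1$. Put $P=-x_1$. Give each layer of lower entry pressure a small constant gas saturation, and leave the other layers free of gas. This is a steady local solution. The choices $s,s,s,s,\dots$ and $0,2s,0,2s,\dots$ have the same mean saturation, but their mean gas fluxes differ by a factor of two.
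\end{remark}

\end{document}
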